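\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib,enumerate,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\thl}{\underline\theta}
\newcommand{\thh}{\overline\theta}
\newcommand{\vb}{\widetilde\beta}
\newcommand{\Ul}{\underline U}

\begin{document}

\title{Inequality-Aware Regulation with Arbitrary Tastes and Welfare Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I characterize optimal regulation of a privately informed screening monopolist when the regulator can require options but cannot prohibit others. I allow any number of quality dimensions, any distribution of tastes, any welfare weights, and a general convex technology scaled by the firm's private productivity. Although the firm can both misreport and redesign its menu, the optimum is found type by type, from a static choice among Pareto-undominated menus. This holds in every market if and only if productivity has an increasing generalized failure rate. With one quality dimension and concave revenue, the required options start from the bottom of the product line for all welfare weights, including the increasing weights left open by M\"akimattila (2026). In the uniform--quadratic model I solve for the optimum in every dimension: the regulator protects a convex set of low types.
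\end{abstract}

\section{Introduction}

Regulators often order a firm to keep certain products on sale at set prices, such as a basic broadband plan or a standard insurance policy, and leave it free to sell others. A mandate of this kind affects the whole product line, because it gives every consumer a fallback with which the firm's other products must compete. Which products should be mandated by a regulator who cares about distribution and does not know the firm's costs?

\citet{M26} formulates this question as a design problem. That paper answers it when quality has one dimension, densities are log-concave, and welfare weights fall with willingness to pay (WTP). The answer is \emph{baseline regulation}: basic options are required and premium options are left to the firm. For increasing weights, it shows that a single premium option can be optimal when costs are known, and it leaves the case of private costs open.

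The obstacle to a general theory is a double deviation. A firm can take a contract meant for another type and then rebuild its menu around the required options. To evaluate this deviation one must solve a screening problem with type-dependent outside options. The existing argument does so by ranking qualities consumer by consumer. No such ranking is available when tastes have several dimensions, where even the unregulated problem rarely has an explicit solution.

My main result removes this obstacle. It allows any number of quality dimensions, any distribution of tastes, and any welfare weights. The firm's private information is a productivity parameter that scales a convex technology. Theorem~\ref{thm:general} shows that the regulator can treat each firm type separately. It chooses, among the menus that the firm cannot profitably improve for consumers, one that maximizes welfare net of information rents. If productivity has an increasing generalized failure rate, the resulting contracts deter all double deviations. If it does not, this method fails in some market.

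The reason is a difference in curvature. Under any fixed mandate, the firm's profit after redesigning its menu is concave in its productivity. The rent that the regulator wants to promise is convex in productivity. The two curves are tangent at the type for which the mandate is intended, so no other type gains from taking it. This argument never computes the firm's response to a deviation.

I then determine which options are required. In one dimension, Theorem~\ref{thm:concave} solves the model of \citet{M26} for arbitrary weights whenever the revenue curve is concave. The required options always start from the bottom of the product line, even if all weight is on the consumers at the top. A simple inequality determines whether a premium range is left free. Proposition~\ref{prop:regular} covers nonconcave revenue under isoelastic utility, where the required menu can have holes. In many dimensions, Theorem~\ref{thm:cube} solves the model with uniform tastes and quadratic costs. The regulator protects a convex set of low types, whose mass I give in closed form.

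\paragraph{Related literature.}
The closest work is \citet{M26}. I take from it the regulatory instrument, the representation of contracts by utility guarantees, and the cutoff formula in one dimension. The comparison in Lemma~\ref{lem:response}(ii) is its Lemma~1, for which I give a different proof. The treatment of firm rents follows \citet{BM82}, and the use of welfare weights follows \citet{DKA21}. \citet{AV00} study how much pricing discretion to give a multiproduct firm that does not screen its consumers.

Supporting a convex rent function by its tangents is the idea behind the menus of linear contracts in \citet{LT86}. \citet{CCS24} give conditions under which adverse selection and moral hazard can be solved separately. Here the hidden action is an entire screening mechanism.

The firm's problem in one dimension is that of \citet{J00}, whose multiplier I use. \citet{DM24} and \citet{AU25} design outside options for a later screening problem with linear payoffs. \citet{KW26} iron on a truncated type space when consumers can top up in a competitive market.

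The multidimensional model comes from \citet{A96} and \citet{RC98}. \citet{MRZ24} prove that the obstacle problem associated with the unregulated monopolist on the unit square has a convex solution. I need this property in every dimension and for a family of such problems, and I obtain it by the method of \citet{K83}.

\section{Set-up}\label{sec:setup}

\paragraph{Market environment.}
A unit mass of consumers have privately known tastes $\theta\in\R^n_+$ with distribution $F$. An option $(x,p)\in\R^n_+\times\R$ gives utility $\theta\cdot x-p$. Opting out is the null option $(0,0)$. The distribution $F$ may have atoms, correlation, and unbounded support.

The firm privately knows its productivity $\tau$ and supplies $x$ at cost $\tau c(x/\tau)$. One can read $\tau$ as an unobserved fixed input in a constant-returns technology. The function $c$ is strictly convex and continuously differentiable, with $c(0)=0$. For some $\gamma>1$ and $A>0$,
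\[
 |x|^\gamma/A-A\le c(x)\le A(1+|x|^\gamma),
 \qquad \int|\theta|^{\gamma/(\gamma-1)}\,dF<\infty .
\]
If $c$ is homogeneous of degree $\gamma$, the cost takes the familiar form $\beta c(x)$ with $\beta=\tau^{1-\gamma}$. Productivity is independent of tastes. It has distribution $H$, with a continuous positive density $h$ on $[\underline\tau,\overline\tau]\subset(0,\infty)$.

\paragraph{Redistributive preferences.}
The regulator may pay the firm a transfer $T$ of either sign. Its payoff is the expectation of
\[
 \int\omega(\theta)U(\theta)\,dF(\theta)+\omega_F\Pi-T,
\]
where $U$ is consumer utility and $\Pi$ is profit including the transfer. The weight $\omega$ is any bounded, nonnegative, measurable function with mean $\overline\omega\le1$, and $0\le\omega_F<1$. The case $\overline\omega=1$ corresponds to transfers financed by a uniform lump-sum tax. The case $\overline\omega<1$ corresponds to costly public funds.

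\paragraph{Regulation.}
A contract consists of a transfer and a set of required options, which includes the null option. The regulator commits to a menu of contracts. The firm picks one, or shuts down and leaves everyone with zero. An operating firm then offers any menu that contains the required options, and consumers choose from it. Strategies are pure, ties are broken as the regulator prefers, and null sets of consumers are ignored.

\paragraph{Regulation without transfers.}
\citet{M26} has no transfers, and its weights can be normalized so that $\overline\omega=1$. My welfare bounds apply to that model, since it only removes an instrument. Conversely, a transfer $T$ can be replaced by adding $T$ to the price of every required option, including the null one, provided that $U\ge T$. Payoffs are then unchanged and no deviation becomes more profitable. This proviso is the slack-participation assumption maintained in that paper. Under it, all the optimal allocations below with $\overline\omega=1$ are also optimal without transfers.

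\subsection{Preliminary analysis}

\paragraph{Consumers' problem.}
An \emph{outcome} is a pair $z=(x,U)$ of measurable functions with $x\ge0$, $U\ge0$, $\int|x|^\gamma dF<\infty$, and
\begin{equation}\label{eq:ic}
 U(\theta')\ge U(\theta)+x(\theta)\cdot(\theta'-\theta)
\end{equation}
for all $\theta,\theta'$ in a set of full measure. These are the results of consumer choice from menus with finite profit. Outcomes form a convex cone.

\paragraph{Firm's problem.}
Before the transfer, a firm with productivity $t$ earns
\[
 J_t(z)=\int[\theta\cdot x-U-t\,c(x/t)]\,dF .
\]
Write $J=J_1$, so that $J_t(z)=tJ(z/t)$. A contract gives each consumer the \emph{guarantee} $\Ul(\theta)$, the supremum of her utility over the required options. The firm can then achieve exactly the outcomes with $U\ge\Ul$.

\begin{definition}
An outcome $z$ is \emph{undominated} for type $t$ if no outcome $z'$ has $U'\ge U$ and $J_t(z')>J_t(z)$. The set of outcomes that are undominated for $t=1$ is $\mathcal O$.
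\end{definition}

Whatever its contract, the firm chooses an undominated outcome. By scaling, $z$ is undominated for $t$ if and only if $z/t\in\mathcal O$. The marginal value of productivity is
\begin{equation}\label{eq:S}
 \frac{\partial J_t(z)}{\partial t}=S(z/t),\qquad
 S(z):=\int[x\cdot\nabla c(x)-c(x)]\,dF .
\end{equation}
The integrand lies between $0$ and $c(2x)-2c(x)$, which justifies differentiating under the integral.

\paragraph{Regulator's problem.}
Define weighted surplus and the weight on information rents by
\[
 B(z):=J(z)+\int\omega U\,dF,\qquad
 \kappa(\tau):=(1-\omega_F)\frac{1-H(\tau)}{\tau h(\tau)} .
\]
For a number $\kappa\ge0$, consider the static problem
\begin{equation}\tag{R}\label{eq:R}
 V(\kappa):=\max_{\zeta\in\mathcal O}\;B(\zeta)-\kappa S(\zeta).
\end{equation}
It accounts for the firm's freedom to add options under its own contract. It ignores what the firm could do under other contracts.

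The distribution $H$ has an \emph{increasing generalized failure rate} (IGFR) if $\tau h/(1-H)$ is nondecreasing \citep{L06}. Equivalently, $\kappa(\tau)$ is nonincreasing. IGFR is weaker than a monotone hazard rate, so every log-concave density $h$ satisfies it.

\section{Optimal regulation in general markets}\label{sec:general}

\begin{theorem}[Type-by-type regulation]\label{thm:general}
\leavevmode
\begin{enumerate}
\item Problem \eqref{eq:R} has a solution for every $\kappa\ge0$. No regulation yields more than
\begin{equation}\label{eq:bound}
 \int\tau\max\{V(\kappa(\tau)),0\}\,dH(\tau).
\end{equation}
\item Suppose $H$ has IGFR. For each $\kappa$, fix any solution $\zeta_\kappa$ of \eqref{eq:R}. The following regulation attains \eqref{eq:bound}. Type $\tau$ operates if and only if $V(\kappa(\tau))\ge0$. It then supplies $\tau\zeta_{\kappa(\tau)}$, and the transfer leaves it the profit
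\begin{equation}\label{eq:rent}
 \Pi(\tau)=\int_{\underline\tau}^{\tau}
 S(\zeta_{\kappa(t)})\,\mathbf 1\{V(\kappa(t))\ge0\}\,dt .
\end{equation}
Its contract may require all the options in this outcome, or any subset to which this outcome is a best response for type $\tau$.
\item If $H$ does not have IGFR, there is a market with one quality dimension, two consumer types, and quadratic cost in which no regulation attains \eqref{eq:bound}.
\end{enumerate}
\end{theorem}

The key step is that $t\,c(x/t)$ is jointly convex in $(x,t)$, while the outcomes allowed by a contract form a convex set. Maximal profit under a fixed contract is therefore concave in $t$. The rent \eqref{eq:rent} is convex by revealed preference: a regulator who puts less weight $\kappa$ on rents chooses a menu with a higher $S$. Neither step needs the set $\mathcal O$ to be convex or ordered.

\paragraph{Shadow weights.}
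Suppose $\zeta$ maximizes $J+\int U\,d\mu$ for a probability measure $\mu$ on consumer types. Call $\mu$ \emph{shadow weights} for $\zeta$. Every undominated outcome has shadow weights when types are finite, and I construct them in both settings of Section~\ref{sec:form}.

Shadow weights identify what must be required. The outcome $\tau\zeta$ is a best response to any guarantee that it satisfies and that binds on the support of $\mu$. It is therefore enough to require the options bought by consumers in that support. The proof uses only the convexity of the firm's constraint, so the list of options can even be replaced by a single floor on the index $\int U\,d\mu$. Optimal regulation thus makes the firm act as a planner with weights $\mu$. Private information drives these weights away from the regulator's own.

\section{Which options are required}\label{sec:form}

\subsection{One dimension and arbitrary weights}

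I now take the market of \citet{M26} and drop the restriction on weights. Types lie in $[\thl,\thh]\subset(0,\infty)$ and have a positive, continuously differentiable density $f$. The functions
\[
 \phi=\theta-\frac{1-F}{f},\qquad \chi=\theta+\frac Ff
\]
are assumed to have positive derivatives, as they do when $f$ is log-concave.

Quality $q$ gives utility $\theta v(q)$ and costs $\beta q$. The function $v$ is continuous and unbounded, with $v(0)=0$, $v'>0>v''$, and the Inada conditions. I measure quality by $x=v(q)$, so that it costs $\beta c(x)$ with $c=v^{-1}$. Let $X$ be the inverse of $c'$, extended by zero to negative arguments. The growth condition of Section~\ref{sec:setup} is not imposed here, and outcomes need only have finite cost.

The cost $\beta$ has distribution $G$, with a continuous positive density $g$ on $[\underline\beta,\overline\beta]\subset(0,\infty)$. I ignore the null event $\beta=\underline\beta$. Define
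\[
 W(\theta)=\int_\theta^{\thh}\omega\,dF,\qquad
 \psi=\phi+\frac Wf,\qquad
 \vb=\beta+(1-\omega_F)\frac{G(\beta)}{g(\beta)},\qquad
 r=\frac{\beta}{\vb}<1 .
\]
Note that $\phi\le\psi\le\chi$. Assume that the virtual cost $\vb$ is nondecreasing in $\beta$, as it is when $g$ is log-concave.

Lemma~\ref{lem:response} in the appendix shows that a nondecreasing allocation is undominated if and only if
\begin{equation}\label{eq:xy}
 x=X\!\left(\frac{\phi+y/f}{\beta}\right)
 \quad\text{for some nonincreasing $y$ with values in }[0,1].
\end{equation}
Here $y(\theta)$ is the shadow weight on types above $\theta$. The regulator would like $x=X(\psi/\vb)$, which corresponds to
\begin{equation}\label{eq:y0}
 y^0=f\,(r\psi-\phi)=rW-(1-r)f\phi .
\end{equation}
The term $-f\phi$ is the slope of the revenue curve $\theta(1-F(\theta))$. If revenue is concave, $y^0$ is therefore nonincreasing \emph{whatever the welfare weights}. This holds, for instance, for uniform types.

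Define
\[
 a(t)=\sup_{\thl\le s<t}\frac{\int_s^t\psi\,dF}{F(t)-F(s)},\qquad
 \theta^*(\beta)=\inf\{t\in(\thl,\thh]:\ r\,a(t)\le\phi(t)\},
\]
with $\theta^*=\thh$ if the set is empty. Let $\psi^I$ be $\psi$ ironed with respect to $F$ on $[\thl,\theta^*(\beta)]$, as in \citet{My81}. Set
\begin{equation}\label{eq:xstar}
 x^*(\theta,\beta)=
 \begin{cases}
 X(\psi^I(\theta)/\vb),&\theta<\theta^*(\beta),\\
 X(\phi(\theta)/\beta),&\theta>\theta^*(\beta),
 \end{cases}
\end{equation}
extended by continuity. The second line is the unregulated monopoly quality.

\begin{theorem}[Baseline regulation for all weights]\label{thm:concave}
Suppose revenue is concave. For any welfare weights, it is optimal for firms below a cost cutoff to operate and supply $x^*$. Moreover:
\begin{enumerate}
\item It suffices to require the options with quality at most $\overline x(\beta):=\sup_{s\ge\beta}x^*(\theta^*(s),s)$. If $\vb/\beta$ is nondecreasing, these are the options bought by types $\theta\le\theta^*(\beta)$, and $\theta^*$ is nonincreasing in $\beta$.
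\item There is a premium range with monopoly qualities, $\theta^*(\beta)<\thh$, if and only if $\vb/\beta>a(\thh)/\thh$.
\item Under any contract that induces $x^*$, the guarantee binds at $\thl$. If revenue is strictly concave, it also binds at every $\theta<\theta^*(\beta)$ with $x^*(\theta,\beta)>0$.
\end{enumerate}
\end{theorem}

So the bottom of the product line is regulated even when the regulator does not care about the consumers there.\footnote{Apart from the strict case in part~3, concavity is used only to make the positive part of $y^0$ nonincreasing. This also holds for nonincreasing weights and log-concave $f$, because $y^0/(1-F)$ is then nonincreasing. The proof therefore also recovers the optimal allocation in Theorem~1 of \citet{M26}.} A firm that must guarantee utility only at the top raises lower qualities in order to extract more from their buyers. The extra output increases the rents of lower-cost firms. Requiring cheap basic options prevents this.

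\paragraph{Increasing weights.}
Take the example of premium regulation in \citet{M26}. Types are uniform on $[1,2]$, and $\omega=8$ on the top eighth of consumers and zero elsewhere. With known costs, one premium option is enough.

With private costs, $a(\thh)=5/2$. For a firm with $\vb/\beta\le5/4$, the guarantee must bind for \emph{every} consumer. For a firm with $\vb/\beta>5/4$, a premium range is supplied at monopoly qualities and the guarantee must bind for everyone below it. Requiring a single premium option thus stops being optimal once there is any uncertainty about costs.

\paragraph{Nonconcave revenue.}
If $y^0$ rises somewhere, the regulator would like to put negative shadow weight on some consumers. No mandate can do this. Theorem~\ref{thm:general} still applies when $v(q)=q^{1/\gamma}$. In that case IGFR for $\tau=\beta^{-1/(\gamma-1)}$ says that $\vb/\beta$ is nondecreasing, which holds, for example, if $\beta$ is uniform or truncated lognormal.

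Let $\mathcal M$ be the set of nondecreasing functions $m\ge0$ for which $y=f(m-\phi)$ is nonincreasing with values in $[0,1]$. Call an interval \emph{pooled} if $m$ is constant on it. Call it \emph{free} if $y$ is constant on it, so that it carries no shadow weight.

\begin{proposition}[General revenue curves]\label{prop:regular}
Suppose $v(q)=q^{1/\gamma}$ with $\gamma>1$, and $\vb/\beta$ is nondecreasing. For any welfare weights, it is optimal for an operating firm to supply $X(m/\beta)$, where $m$ solves
\begin{equation}\label{eq:M}
 \max_{m\in\mathcal M}\int m^{1/(\gamma-1)}\,(r\psi-m/\gamma)\,dF .
\end{equation}
The firm operates if this maximum is nonnegative. It suffices to require the options bought on the support of the shadow weights given by $y=f(m-\phi)$. Moreover:
\begin{enumerate}
\item Each interior type with $m\ne r\psi$ has a neighborhood made up of at most one pooled interval and one free interval.
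\item Under any contract that induces this allocation, the guarantee binds at $\thl$.
\item If $\gamma=2$ and $\psi$ is nonnegative and nondecreasing, then $y$ is obtained by ironing $y^0$ into a nonincreasing function, with respect to the measure $d\theta/f$, and truncating the result to $[0,1]$.
\end{enumerate}
\end{proposition}

In part~3 the object that is ironed is the shadow weight. The ironed intervals are holes in the required menu.

For an example, let $\gamma=2$ and $f\propto e^{-\theta}$ on $[3,4]$. Let $\omega$ be $0$ below the median and $2$ above it. Then $\psi$ is positive and nondecreasing, and $y^0$ is strictly increasing below the median, so $y$ is constant there. As $r\to1$, $y$ converges uniformly to $W$. Also $y=0$ near the top, since $y^0(\thh)<0$. For $r$ close to one, the regulator therefore protects the lowest type and a range of types above the median. It leaves the rest of the lower half, and the very top, to the firm.

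\subsection{Many dimensions}

Return to Section~\ref{sec:setup}. Let $F$ be uniform on $[0,1]^n$, let $c(x)=|x|^2/2$, and let the consumer weight be a constant $\omega\in[0,1]$. Since the worst-off consumer's utility can be bought with public funds at par, this is also the objective of a regulator who puts weight $\omega$ on average utility and $1-\omega$ on the worst-off consumer.

For $\lambda>0$, let $u_\lambda$ solve the obstacle problem
\begin{equation}\label{eq:obstacle}
 \max_{u\in H^1,\ u\ge0}\ \int\left[\theta\cdot\nabla u-\lambda u-\tfrac12|\nabla u|^2\right]d\theta ,
\end{equation}
and let $u_0=|\theta|^2/2$. Write $K_\lambda=\{u_\lambda=0\}$. Lemma~\ref{lem:obstacle} shows that $u_\lambda$ is convex and nondecreasing. In particular, $u_1$ is consumer utility under unregulated monopoly at $\tau=1$.

\begin{theorem}[Multidimensional baseline regulation]\label{thm:cube}
For every $n\ge1$ and $\kappa>0$, problem \eqref{eq:R} is solved by
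\[
 U=\frac{u_{1-\omega}+\kappa\,u_{1+\omega/\kappa}}{1+\kappa},\qquad x=\nabla U,
\]
and $x$ is unique. Under IGFR, it is optimal to require of an operating type $\tau<\overline\tau$ only the options bought by consumers in $K_{1+\omega/\kappa}$, where $\kappa=\kappa(\tau)$. This set is convex, contains all types coordinatewise below any of its members, and has mass
\[
 \frac{\kappa+\omega}{(n+1)\kappa+\omega}.
\]
It contains the set $K_{1-\omega}$ of consumers with zero utility, whose mass is $(1-\omega)/(n+1-\omega)$.
\end{theorem}

When $\omega=1$, the required options are priced at $1+\kappa$ times their production cost. The optimal policy is then cost-plus pricing of a convex set of basic products, with the rest of the product line unrestricted. For any $\omega$ and fixed $\kappa>0$, the protected share of consumers falls with the number of quality dimensions and tends to zero.

\section{Discussion}

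Three cases remain outside these results. First, when IGFR fails, I show that the type-by-type bound need not be attained, but I do not find the optimum in general markets. Second, with cost $\beta q$ in one dimension and nonconcave revenue, I need utility to be isoelastic and $\vb/\beta$ to be nondecreasing. These conditions do not follow from the assumptions of \citet{M26}, so the problem left open there is solved here in two broad cases rather than in every case. Third, when transfers are unavailable, I retain that paper's assumption that consumer participation is slack.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
Lemma~\ref{lem:exist} below shows that \eqref{eq:R} has a solution.

\paragraph{The welfare bound.}
Fix an equilibrium with profits $\Pi$. Let $z_\tau$ and $T_\tau$ be the outcome and transfer of an operating type $\tau$. Any type $t$ can copy its contract and menu, so
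\begin{equation}\label{eq:copy}
 \Pi(t)\ge J_t(z_\tau)+T_\tau,\qquad\text{with equality at }t=\tau .
\end{equation}
By \eqref{eq:S}, $J_t$ is nondecreasing in $t$. Hence $\Pi$ is nonnegative and nondecreasing, and $\Pi'(\tau)=S(z_\tau/\tau)$ at almost every operating type. Monotonicity also gives $\int\Pi\,dH\ge\int(1-H)\Pi'\,d\tau$.

Substituting $T_\tau=\Pi(\tau)-J_\tau(z_\tau)$, welfare at an operating type is $\tau B(z_\tau/\tau)-(1-\omega_F)\Pi(\tau)$. Expected welfare is therefore at most
\begin{equation}\label{eq:virtual}
 \int_{\{\tau\text{ operates}\}}\tau\,[B(z_\tau/\tau)-\kappa(\tau)S(z_\tau/\tau)]\,dH(\tau).
\end{equation}
Since $z_\tau/\tau\in\mathcal O$, this proves part~1.

Treat shutdown as an extra alternative in \eqref{eq:R}, with $B=S=0$. Attaining \eqref{eq:bound} then requires almost every type to solve this extended problem. If $\zeta$ and $\zeta'$ solve it at $\kappa<\kappa'$, adding the two optimality inequalities gives
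\begin{equation}\label{eq:revealed}
 S(\zeta)\ge S(\zeta').
\end{equation}

\paragraph{Contract choice and shutdown.}
Assume IGFR, and let $\sigma(t)$ be the integrand in \eqref{eq:rent}. By \eqref{eq:revealed}, $\sigma$ is nonnegative and nondecreasing. So $\Pi$ is convex, and $\sigma(\tau)$ is a subgradient at $\tau$. As $V$ is nonincreasing, the types that shut down form a lower interval, on which $\Pi=0$.

Fix an operating type $\tau$ and let $z_\tau=\tau\zeta_{\kappa(\tau)}$. If all its options are required, the guarantee equals its utility function, and $z_\tau$ is a best response because it is undominated. More generally, let $\mathcal Z$ be any convex set of outcomes over which $z_\tau$ maximizes $J_\tau$. Define
\[
 T_\tau=\Pi(\tau)-J_\tau(z_\tau),\qquad
 \pi(t)=\sup_{z\in\mathcal Z}J_t(z)+T_\tau\quad(t>0).
\]
This is finite by $U\ge0$ and the growth and moment conditions. The map $(x,t)\mapsto t\,c(x/t)$ is jointly convex, so $J_t(z)$ is jointly concave and $\pi$ is concave. Let $\xi$ be a supergradient of $\pi$ at $\tau$. Then
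\[
 J_t(z_\tau)+T_\tau\le\pi(t)\le\Pi(\tau)+\xi(t-\tau),
\]
with equality throughout at $t=\tau$. The left side is differentiable in $t$, so $\xi=S(z_\tau/\tau)=\sigma(\tau)$. For every type $t$ it follows that
\[
 \pi(t)\le\Pi(\tau)+\sigma(\tau)(t-\tau)\le\Pi(t).
\]
No type gains from another contract, whatever menu it then offers, and no operating type gains from shutting down. The rent \eqref{eq:rent} makes welfare equal to \eqref{eq:virtual}, which equals \eqref{eq:bound}. This proves part~2.

\paragraph{Shadow weights with finitely many types.}
For a utility vector $u$, let $P(u)$ be the supremum of $J(x,U)$ over pairs that satisfy \eqref{eq:ic} and $U\ge u$. The function $P$ is finite, concave, and nonincreasing. It falls by $\varepsilon$ when $\varepsilon$ is added to every coordinate. Each supergradient is therefore $-\mu$ for a probability vector $\mu$. If $z\in\mathcal O$, then $J(z)=P(U)$, so every outcome $z'$ satisfies $J(z')\le P(U')\le J(z)-\mu\cdot(U'-U)$. Thus $z$ has shadow weights. Conversely, an outcome with shadow weights is undominated.

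\paragraph{Necessity of IGFR.}
Suppose $\kappa(\tau_1)<\kappa(\tau_2)$ for some $\tau_1<\tau_2$. Choose $\kappa_0$ strictly between these values such that $\kappa(\cdot)$ does not equal $\kappa_0$ on any interval. This excludes only countably many values. Let $\tau_0=\inf\{\tau>\tau_1:\kappa(\tau)>\kappa_0\}$. By continuity, every left neighborhood of $\tau_0$ contains an interval on which $\kappa<\kappa_0$. Every right neighborhood contains one on which $\kappa>\kappa_0$.

Let $c(x)=x^2/2$. I construct below a market in which the extended problem at $\kappa_0$ has two solutions, with values $S^+>S^-$ of $S$. Suppose \eqref{eq:bound} were attained there. By \eqref{eq:revealed}, $S(z_\tau/\tau)\ge S^+$ almost everywhere on the left intervals, and $S(z_\tau/\tau)\le S^-$ almost everywhere on the right ones.

With quadratic cost, $J_t(z)=\int(\theta x-U)\,dF-S(z)/t$. Counting shutdown as $z=0$ and $T=0$, \eqref{eq:copy} then implies that $S(z_\tau)=\tau^2S(z_\tau/\tau)$ is nondecreasing in $\tau$. Letting types approach $\tau_0$ from both sides gives $S^+\le S^-$, a contradiction.

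It remains to construct the market. Put $k=1+\kappa_0$, and let $D$ be the utility of the high type minus that of the low type.

Suppose first that $k\le2$. By the intermediate value theorem, there is $e\in(0,k-1)$ with $(k-1-e)^2=2ke$. Take types $1$ and $2$ with equal masses and with weights $1-e$ and $1+e$. Condition \eqref{eq:ic} reads $x_1\le D\le x_2$, and
\[
 2(B-\kappa_0S)=x_1+2x_2+eD-k(x_1^2+x_2^2)/2 .
\]
By the preceding paragraph on shadow weights, $\mathcal O$ consists of the maximizers of $x_1+2x_2+dD-(x_1^2+x_2^2)/2$ for $d\in[-1,1]$. They form three families:
\[
 x_1=D\in[0,1),\ x_2=2;\qquad
 x=(1,2),\ D\in[1,2];\qquad
 x_1=1,\ x_2=D\in(2,3].
\]
On the first family, $2(B-\kappa_0S)$ is largest at $x_1=(1+e)/k<1$, where it equals $(1+e)^2/(2k)+4-2k>0$. On the other two, it is largest at $x=(1,2)$ and $D=2$, where it equals $1+2e-k/2+4-2k$. The choice of $e$ makes these values equal, and the two solutions have different $S$.

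Suppose next that $k>2$. Take type $1$ with mass $2/k$ and weight $k/2$, and type $0$ with the remaining mass and weight zero. Then $B-\kappa_0S\le x_1-x_1^2$, because $D\le x_1$. Every undominated outcome has $x_1\ge1$, since otherwise raising $x_1$ to $1$ at fixed utilities increases profit. The outcome with $x_0=0$ and $x_1=D=1$ maximizes total surplus, so it is undominated. It gives $B-\kappa_0S=0$ and $S>0$. Both this outcome and shutdown therefore solve the extended problem.
\end{proof}

The next lemma supplies the existence claim used above.

\begin{lemma}\label{lem:exist}
Problem \eqref{eq:R} has a solution for every $\kappa\ge0$.
\end{lemma}

\begin{proof}
Subtracting $\operatorname{ess\,inf}U$ from $U$ weakly raises $J$ and $B$, leaves $S$ unchanged, and preserves membership in $\mathcal O$. After this normalization, \eqref{eq:ic} gives $0\le U\le\theta\cdot x$. Both $J$ and $B-\kappa S$ are then at most $\int[(1+\sup\omega)\,\theta\cdot x-c(x)]\,dF$. So along a normalized maximizing sequence $z_j$ for either objective, $x_j$ is bounded in $L^\gamma(F)$.

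\emph{Compactness.} Fix $\varepsilon>0$. By H\"older's inequality, the integral of $U_j$ outside a large ball is at most $\varepsilon\|x_j\|_\gamma$. Divide the ball into finitely many cells of diameter at most $\varepsilon$. Within a cell, \eqref{eq:ic} gives
\[
 |U_j(\theta)-U_j(\theta')|\le\varepsilon(|x_j(\theta)|+|x_j(\theta')|).
\]
Thus $U_j$ is within $3\varepsilon\|x_j\|_\gamma$ in $L^1$ of the step function formed by its cell averages. These step functions are bounded in a finite-dimensional space, so $(U_j)$ is relatively compact in $L^1$.

Along a subsequence, $U_j\to U$ in $L^1$ and $x_j\to x$ weakly in $L^\gamma$. By Mazur's lemma, convex combinations of the $z_j$ converge almost everywhere to $z=(x,U)$, so $z$ is an outcome. The functional $\int c(x)\,dF$ is weakly lower semicontinuous, so $J(z)\ge\limsup J(z_j)$ and $B(z)\ge\limsup B(z_j)$. In particular $J$ has a maximizer, and $\mathcal O$ is nonempty.

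\emph{The limit is undominated.} Now take a maximizing sequence for \eqref{eq:R}, and let $z'$ be any outcome with $U'\ge U$. Put $\varepsilon_j=\|U_j-U\|_1^{1/2}+1/j$ and $E_j=\{U'+\varepsilon_j>U_j\}$. Then $F(E_j)\to1$, so $\hat x_j:=x_j\mathbf 1_{E_j}$ also converges weakly to $x$.

The pair that equals $(x',U'+\varepsilon_j)$ on $E_j$ and $z_j$ elsewhere is an outcome, with utility $\max\{U'+\varepsilon_j,U_j\}$. Since $z_j\in\mathcal O$,
\[
 \int_{E_j}[\theta\cdot x'-U'-\varepsilon_j-c(x')]\,dF
 \le\int_{E_j}[\theta\cdot x_j-U_j]\,dF-\int c(\hat x_j)\,dF .
\]
Taking limits,
\begin{equation}\label{eq:closed}
 J(z')\le\int[\theta\cdot x-U]\,dF-\limsup_j\int c(\hat x_j)\,dF\le J(z).
\end{equation}
Hence $z\in\mathcal O$.

\emph{The limit is optimal.} With $z'=z$, \eqref{eq:closed} gives $\limsup\int c(\hat x_j)\,dF\le\int c(x)\,dF$. By weak lower semicontinuity, the nonnegative functions
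\[
 \tfrac12c(\hat x_j)+\tfrac12c(x)-c\big(\tfrac12(\hat x_j+x)\big)
\]
then tend to zero in $L^1$, and almost everywhere along a subsequence. As a function of $\hat x_j$, this expression is continuous, positive away from $x$, and nondecreasing along rays from $x$. So $\hat x_j\to x$ almost everywhere. The integrand of $S$ is continuous, nonnegative, and zero at the origin, and Fatou's lemma gives $S(z)\le\liminf S(z_j)$. Thus $z$ solves \eqref{eq:R}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:concave}}

\begin{proof}
I use Lemma~\ref{lem:response} below and the following fact. If $m$ is a constant and $y=f(m-\phi)$ lies in $[0,1]$, then differentiating $m=(1-y)\phi+y\chi$ gives
\begin{equation}\label{eq:pool}
 y'=-f\,[(1-y)\phi'+y\chi']<0 .
\end{equation}

\paragraph{The welfare bound.}
Let $Q(\beta)=\int c(x(\theta,\beta))\,dF$ for an operating type, and let $Q=0$ otherwise. By \eqref{eq:xy}, an operating firm supplies at least the monopoly quality $x^m=X(\phi/\beta)$, so $Q>0$. Every type with lower cost can then earn a positive profit. The operating types therefore form a lower interval, with some endpoint $b$.

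As in the proof of Theorem~\ref{thm:general}, $\Pi$ is nonnegative and nonincreasing, with $\Pi'=-Q$ almost everywhere. Using $U'=x$ and integrating by parts, welfare is at most
\begin{equation}\label{eq:bound1}
 \int_{\underline\beta}^{b}\int[\psi x-\vb c(x)]\,dF\,dG .
\end{equation}
Equality holds if $U(\thl,\beta)=0$ and $\Pi(\beta)=\int_\beta^{\overline\beta}Q(s)\,ds$.

\paragraph{The allocation is undominated.}
Fix $\beta$. Let $m=r\psi^I$ below $\theta^*$ and $m=\phi$ above it, so that $x^*=X(m/\beta)$. Put $y=f(m-\phi)$.

The function $a$ is continuous and $a\ge\psi$. If $\theta^*<\thh$, it follows that $y^0(\theta^*)\le0$, and hence $r\psi\le\phi$ above $\theta^*$. If $\theta^*=\thl$, then $y=0$ and \eqref{eq:xy} holds. So assume $\theta^*>\thl$. Then $ra\ge\phi$ on $(\thl,\theta^*]$, with equality at $\theta^*$ if $\theta^*<\thh$.

Recall that $\psi^I$ is the slope of the convex envelope of $\int_{\thl}^\theta\psi\,dF$ in the variable $F(\theta)$. It is continuous and nondecreasing, and it is constant on the open \emph{ironed intervals} where the envelope is strictly lower. Call all other points of $(\thl,\theta^*]$ \emph{contact points}; $\theta^*$ is one of them. Comparing chords shows that $\psi^I\le a$, with equality at contact points. At interior contact points, $\psi^I=\psi$.

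It follows that $m$ is continuous and nondecreasing. At contact points, $m=ra\ge\phi$. This inequality extends to each ironed interval from its right endpoint. Since $\psi\le\chi$ and $\chi$ is positive and increasing, we also have $m\le ra\le r\chi<\chi$ below $\theta^*$. Hence $0\le y<1$.

On each ironed interval, $y$ is strictly decreasing by \eqref{eq:pool}. At interior contact points, $y=y^0$. Take $\theta<\theta'$ in $(\thl,\theta^*)$ that are not in the same ironed interval. Move $\theta$ up and $\theta'$ down to the nearest contact points $t\le t'$. Then
\[
 y(\theta)\ge y(t)=y^0(t)\ge y^0(t')=y(t')\ge y(\theta').
\]
So $y$ is nonincreasing, and it is strictly decreasing below $\theta^*$ if revenue is strictly concave. Thus $x^*$ satisfies \eqref{eq:xy}, with shadow weights supported in $[\thl,\theta^*]$.

\paragraph{Optimality and monotonicity in cost.}
Below $\theta^*$, every nondecreasing $x$ has $\int\psi x\,dF\le\int\psi^Ix\,dF$, with equality for $x^*$. Also, $x^*$ maximizes $\psi^Ix-\vb c(x)$ pointwise. Above $\theta^*$, the inequality $r\psi\le\phi$ makes $\psi x-\vb c(x)$ decreasing for $x\ge x^m$. So $x^*$ maximizes the inner integral in \eqref{eq:bound1} over all nondecreasing $x\ge x^m$. By strict concavity it is the unique maximizer. Choose $b$ to maximize \eqref{eq:bound1} at $x^*$.

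Let $x_1,x_2$ be the solutions at $\beta_1<\beta_2$. Then $\max\{x_1,x_2\}$ is feasible at $\beta_1$, and $\min\{x_1,x_2\}$ is feasible at $\beta_2$. These replacements change the sum of the two objectives by
\[
 (\vb(\beta_2)-\vb(\beta_1))\int(c(x_2)-c(x_1))_+\,dF\ge0 .
\]
Uniqueness gives $x_2\le x_1$.

\paragraph{Required options and contract choice.}
Set $U(\thl,\beta)=0$ and require the options in part~1. The guarantee equals $U$ on $[\thl,\theta^*(\beta)]$. By Lemma~\ref{lem:response}(i), type $\beta$ responds with $x^*$. Choose transfers so that $\Pi(\beta)=\int_\beta^{\overline\beta}Q(s)\,ds$.

The guarantee has slope $\min\{x^*(\theta,\beta),\overline x(\beta)\}$, which is nonincreasing in $\beta$. Let $Q(\hat\beta;s)$ be the value of $\int c(x)\,dF$ when a firm with cost $s$ responds to contract $\hat\beta$. By Lemma~\ref{lem:response}(ii), $Q(\hat\beta;s)\ge Q(s)$ for $s>\hat\beta$, and $Q(\hat\beta;s)\le Q(s)$ for $s<\hat\beta$.

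Maximal profit under contract $\hat\beta$ is convex in $s$, with subgradient $-Q(\hat\beta;s)$. A firm with cost $\beta$ that takes this contract therefore earns
\[
 \Pi(\hat\beta)-\int_{\hat\beta}^\beta Q(\hat\beta;s)\,ds
 \le\Pi(\hat\beta)-\int_{\hat\beta}^\beta Q(s)\,ds=\Pi(\beta).
\]
This also covers types that are meant to shut down. The bound is attained.

Since $a\ge\phi$ and $r<1$, the inequality $ra(t)\le\phi(t)$ requires $a(t)\ge0$, so it is preserved when $r$ falls. If $\vb/\beta$ is nondecreasing, $\theta^*$ is therefore nonincreasing and $\overline x(\beta)=x^*(\theta^*(\beta),\beta)$. This proves part~1.

\paragraph{The top and the bottom of the menu.}
If $ra(\thh)<\thh=\phi(\thh)$, continuity gives $\theta^*<\thh$. Conversely, suppose $\theta^*<\thh$. Averages of $r\psi$ over intervals ending at $\theta^*$ are at most $\phi(\theta^*)$, and $r\psi\le\phi$ above $\theta^*$. So the average of $r\psi$ over $[s,\thh]$ is below $\thh$ for each $s<\thh$. It is continuous in $s$ and tends to $r\thh<\thh$ as $s\to\thh$. Hence $ra(\thh)<\thh$, which proves part~2.

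Finally, let some contract induce $x^*$, and let $\hat y$ and $\hat\mu$ be given by Lemma~\ref{lem:response}(i). Then $\phi+\hat y/f\le\max\{m,0\}$ almost everywhere, with equality where $x^*>0$. Since $\max\{m(\thl),0\}<\chi(\thl)$, we have $\hat y(\thl+)<1$, so $\hat\mu$ has an atom at $\thl$. If revenue is strictly concave, $\hat y=y$ is strictly decreasing near each $\theta<\theta^*$ with $x^*>0$. Such types are in the support of $\hat\mu$, where the guarantee binds. This proves part~3.
\end{proof}

The following lemma describes the firm's response in one dimension. Let $\mathcal Y$ be the set of nonincreasing functions with values in $[0,1]$. Identify $y\in\mathcal Y$ with the probability measure $\mu$ on $[\thl,\thh]$ for which $y(\theta)=\mu((\theta,\thh])$ almost everywhere. Write $x^y=X((\phi+y/f)/\beta)$.

\begin{lemma}\label{lem:response}
Fix $\beta$ and a guarantee $\Ul$ that is nonnegative, nondecreasing, convex, and continuous.
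\begin{enumerate}[(i)]
\item The firm has a unique best response. An outcome with $U\ge\Ul$ is this response if and only if $x=x^y$ for some $y\in\mathcal Y$ whose measure is supported on $\{U=\Ul\}$.
\item If two such guarantees satisfy $\Ul_1'\ge\Ul_2'$ almost everywhere, the responses satisfy $x_1\ge x_2$.
\end{enumerate}
\end{lemma}

Every guarantee that an outcome can satisfy is bounded and is a supremum of affine functions, so it has these properties. Taking $\Ul=U$ in (i) gives \eqref{eq:xy}.

\begin{proof}
Profit is $\int[\phi x-\beta c(x)]\,dF-U(\thl)$, and $\int U\,d\mu=U(\thl)+\int yx\,d\theta$. Their sum is $\int[(\phi+y/f)x-\beta c(x)]\,dF$, which is maximized only by $x^y$. An outcome of the form in (i) also minimizes $\int U\,d\mu$ among feasible outcomes. It is therefore the unique best response.

To construct one, minimize over $\mathcal Y$ the function
\[
 \Lambda(y)=\int\max_{x\ge0}\{(\phi+y/f)x-\beta c(x)\}\,dF-\int y\,\Ul'\,d\theta .
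\]
A minimizer $y$ exists by Helly's theorem and dominated convergence. Put $D(t)=\int_{\thl}^t(x^y-\Ul')\,d\theta$. The derivative of $\Lambda$ in the direction of $\hat y\in\mathcal Y$ is
\[
 \int(\hat y-y)(x^y-\Ul')\,d\theta=\int D\,d(\hat\mu-\mu)\ge0 .
\]
So $\mu$ is supported on the minimizers of $D$. The function $U=\Ul+D-\min D$ has slope $x^y$, lies above $\Ul$, and equals $\Ul$ on the support of $\mu$.

It remains to check that $U$ is convex. Off the support of $\mu$, $y$ is locally constant and $\phi+y/f=(1-y)\phi+y\chi$ is increasing, so $U$ is locally convex. On the support, $U$ touches the convex function $\Ul$ from above. Thus $U$ is continuous and has a local supporting line at every interior point. Such a function is convex: otherwise it would exceed some chord, and it could have no local supporting line at the last point where the excess is largest. This proves (i).

For (ii), let $y_1,y_2$ minimize the corresponding functions $\Lambda_1,\Lambda_2$. Then
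\[
 \Lambda_1(\max\{y_1,y_2\})+\Lambda_2(\min\{y_1,y_2\})-\Lambda_1(y_1)-\Lambda_2(y_2)
 =-\int(y_2-y_1)_+(\Ul_1'-\Ul_2')\,d\theta\le0 .
\]
So $\max\{y_1,y_2\}$ also minimizes $\Lambda_1$. Uniqueness of the response gives $x_1=x^{\max\{y_1,y_2\}}\ge x^{y_2}=x_2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:regular}}

\begin{proof}
Here $c(x)=x^\gamma$ and $S=(\gamma-1)\int c\,dF$. The change of variables $\beta=\tau^{1-\gamma}$ gives $1+(\gamma-1)\kappa=\vb/\beta$. So IGFR holds and Theorem~\ref{thm:general} applies.

If $x=x^y$ and $m=\beta c'(x)$, then $f(m-\phi)=\max\{y,-f\phi\}$. On the lower interval where $\phi<0$, the function $-f\phi$ lies in $(0,1)$ and is decreasing by \eqref{eq:pool}. Hence $\max\{y,-f\phi\}\in\mathcal Y$, and the undominated allocations are exactly $X(m/\beta)$ for $m\in\mathcal M$. With $U(\thl)=0$, the objective in \eqref{eq:R} is a positive multiple of that in \eqref{eq:M}. The claim about required options follows from Lemma~\ref{lem:response}(i).

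Every $m\in\mathcal M$ is continuous, because $m$ cannot jump down and $y$ cannot jump up. The derivative of the integrand in \eqref{eq:M} has the sign of $r\psi-m$.

For part~1, take a short interval $[s,t]$ around the given type. If $m<r\psi$ at that type, replace $m$ on the interval by $\min\{\phi+y(s)/f,\,m(t)\}$. If $m>r\psi$, replace it by $\max\{m(s),\,\phi+y(t)/f\}$. In each case the replacement agrees with $m$ at $s$ and $t$, and it consists of a free piece and a pooled piece. By \eqref{eq:pool}, the result belongs to $\mathcal M$. It moves $m$ weakly toward $r\psi$ without crossing it, so optimality forces it to equal $m$.

For part~2, suppose $y(\thl+)=1$. Replace $y$ by $\min\{y,1-\varepsilon\}$, which replaces $m$ by $\min\{m,\chi-\varepsilon/f\}$. For small $\varepsilon$ we have $\chi-\varepsilon/f>r\chi\ge\max\{r\psi,0\}$. The change therefore stays in $\mathcal M$ and strictly raises the objective, a contradiction. So $y(\thl+)<1$. Under any contract that induces the allocation, Lemma~\ref{lem:response}(i) gives $\hat y\le y$, whose measure has an atom at $\thl$.

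For part~3, maximizing \eqref{eq:M} amounts to minimizing $\int(y-y^0)^2\,d\theta/f$. The minimizer over all of $\mathcal Y$ is the ironed and truncated function in the statement, and it is continuous. Where it is locally constant, $m=(1-y)\phi+y\chi$ is increasing. At every other interior point, $y=y^0$ and $m=r\psi$. Since $\psi$ is nondecreasing, so is $m$. Finally, $y(\thl)\ge y^0(\thl)$ gives $m(\thl)\ge r\psi(\thl)\ge0$. Thus $m\in\mathcal M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cube}}

\begin{proof}
Under the uniform distribution, outcomes are the pairs $(\nabla u,u)$ with $u\in H^1$ nonnegative, nondecreasing, and convex. Put $\lambda^-=1-\omega$ and $\lambda^+=1+\omega/\kappa$. Let $u^\pm$, $K^\pm$, and $\nu^\pm$ be the corresponding objects in Lemma~\ref{lem:obstacle} below. That lemma shows that $U$ is an outcome and that $K^-\subset K^+$. It also gives the stated shapes and masses.

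\paragraph{The outcome is undominated.}
Since $\lambda^-+\kappa\lambda^+=1+\kappa$, averaging \eqref{eq:EL} gives the derivative of $J$ at $U$:
\[
 J'(U)\varphi=-\int[(\nabla U-\theta)\cdot\nabla\varphi+\varphi]\,d\theta=-\int\mu\varphi\,d\theta,
 \qquad \mu:=\frac{\nu^-+\kappa\nu^+}{1+\kappa}.
\]
The function $\mu$ is a probability density that vanishes off $K^+$. As $J$ is concave, $\mu$ gives shadow weights for $U$. So $U$ is undominated, and it is a best response when only the options bought in $K^+$ are required.

\paragraph{The outcome is optimal.}
Let $u$ be any undominated outcome and put $\varphi=u-U$. For $\varepsilon>0$, $u+\varepsilon u^+$ is an outcome with weakly higher utility, so $J'(u)u^+\le0$. Also $J'(U)u^+=0$, because $u^+=0$ on $K^+$. Subtracting gives
\[
 \int\nabla\varphi\cdot\nabla u^+\,d\theta\ge0 .
\]
The objective in \eqref{eq:R} is $\Gamma(u)=\int[\theta\cdot\nabla u-\lambda^-u-(1+\kappa)|\nabla u|^2/2]\,d\theta$. Using $(1+\kappa)U=u^-+\kappa u^+$ and \eqref{eq:EL} for $u^-$,
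\[
 \Gamma(u)-\Gamma(U)=-\int\nu^-\varphi\,d\theta-\kappa\int\nabla\varphi\cdot\nabla u^+\,d\theta-\frac{1+\kappa}{2}\int|\nabla\varphi|^2\,d\theta .
\]
On $K^-$ we have $U=0$ and hence $\varphi\ge0$. All three terms are nonpositive, and the last is negative unless $\nabla u=\nabla U$. Theorem~\ref{thm:general} gives the claim about optimal regulation.
\end{proof}

The last lemma establishes the properties of the obstacle problem.

\begin{lemma}\label{lem:obstacle}
For $\lambda\ge0$, the function $u_\lambda$ is Lipschitz, convex, and nondecreasing. The set $K_\lambda$ is convex, increases with $\lambda$, and has measure $\lambda/(n+\lambda)$. With $\nu_\lambda=(n+\lambda)\mathbf 1_{K_\lambda}$,
\begin{equation}\label{eq:EL}
 \int[(\nabla u_\lambda-\theta)\cdot\nabla\varphi+\lambda\varphi]\,d\theta=\int\nu_\lambda\varphi\,d\theta
 \qquad\text{for all }\varphi\in H^1 .
\end{equation}
\end{lemma}

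\begin{proof}
For $\lambda=0$, the claims about $u_0$ are immediate. Fix $\lambda>0$ and put $N=n+\lambda$.

\emph{Penalization.} Let $\rho(s)=e^{-s}$ for $s\ge0$ and $\rho(s)=1-s$ for $s<0$. This function is positive, convex, and strictly decreasing, and both $\rho$ and $\rho'$ are Lipschitz. For $\varepsilon>0$, let $u$ minimize the convex, coercive functional
\[
 \int\Big[\tfrac12|\nabla u-\theta|^2+\lambda u+\varepsilon N\int_{u/\varepsilon}^\infty\rho(s)\,ds\Big]d\theta
\]
over $H^1$. It satisfies \eqref{eq:EL} with $N\rho(u/\varepsilon)$ in place of $\nu_\lambda$. That is,
\begin{equation}\label{eq:pen}
 \Delta u=N[1-\rho(u/\varepsilon)],\qquad \partial_iu=\theta_i\ \text{ on the faces }\theta_i\in\{0,1\}.
\end{equation}
The function $w=u-|\theta|^2/2$ has zero Neumann data. Its even reflection across all faces is a periodic weak solution of a Poisson equation whose right side is Lipschitz in $w$ and in position. Interior $L^p$ and Schauder estimates give $w\in C^{2,\alpha}$. So $u$ is $C^2$ on the closed cube.

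\emph{Bounds.} A minimum of $u$ cannot lie on a face $\theta_i=1$, and $\partial_iu=0$ on the face $\theta_i=0$. Hence $\Delta u\ge0$ at the minimum, and \eqref{eq:pen} gives $u\ge0$.

Next consider $\partial_iu=\partial_iw+\theta_i$ on the slab $0<\theta_i<1$, reflected in the other variables. It solves
\[
 \Delta(\partial_iu)=-(N/\varepsilon)\,\rho'(u/\varepsilon)\,\partial_iu ,
\]
classically because the right side is H\"older continuous. The coefficient of $\partial_iu$ is positive, so there is no positive interior maximum and no negative interior minimum. The boundary values are $0$ and $1$. Therefore
\begin{equation}\label{eq:grad}
 0\le\partial_iu\le1,\qquad \partial_iu<1\ \text{ where }\theta_i<1 .
\end{equation}

\emph{Convexity.} Suppose that $2u(\hat\theta)-u(\theta)-u(\theta')$, with $\hat\theta=(\theta+\theta')/2$, has a positive maximum at $(\theta,\theta')$. Its derivative in $\theta_i$ is $\partial_iu(\hat\theta)-\partial_iu(\theta)$, which vanishes if $0<\theta_i<1$. If $\theta_i=0$, the derivative is nonpositive by maximality and nonnegative by \eqref{eq:grad}. If $\theta_i=1$, the two signs are reversed. So it vanishes in every case. When $\theta_i=1$, this gives $\partial_iu(\hat\theta)=1$, and \eqref{eq:grad} forces $\theta_i'=1$. The same statements hold with $\theta$ and $\theta'$ exchanged.

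For each $i$, both points can therefore be translated together along coordinate $i$: downward if $\theta_i=\theta_i'=1$, and upward otherwise. The first derivative along this translation is zero, so the second is nonpositive. Summing over $i$ and using \eqref{eq:pen},
\[
 \rho(u(\theta)/\varepsilon)+\rho(u(\theta')/\varepsilon)-2\rho(u(\hat\theta)/\varepsilon)\le0 .
\]
This is impossible, since $\rho$ is convex and strictly decreasing and $2u(\hat\theta)>u(\theta)+u(\theta')$. So $u$ is convex.

\emph{The limit.} The function $N\rho(u/\varepsilon)$ takes values in $[0,N]$, and its integral is $\lambda$. Hence $\min u\le\varepsilon\log(N/\lambda)$. By \eqref{eq:grad}, along a sequence $\varepsilon\to0$ the functions $u$ converge uniformly, and weakly in $H^1$, to a nonnegative, Lipschitz, convex, nondecreasing limit. The functions $N\rho(u/\varepsilon)$ converge weakly to a bounded $\nu\ge0$ that vanishes wherever the limit is positive.

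The limit satisfies \eqref{eq:EL} with this $\nu$, which is the sufficient optimality condition for \eqref{eq:obstacle}. The maximizer there is unique, by strict concavity in $\nabla u$ and $\lambda>0$. So the limit is $u_\lambda$. The set $K_\lambda$ is convex, and its boundary is therefore null. Test functions supported in its interior give $\nu=N$ there. Thus $\nu=\nu_\lambda$, and $\varphi=1$ gives the measure of $K_\lambda$.

\emph{Comparison.} For $0\le\lambda<\lambda'$, subtract the two versions of \eqref{eq:EL} with $\varphi=(u_{\lambda'}-u_\lambda)_+$. This function vanishes on $K_{\lambda'}$, so
\[
 \int|\nabla\varphi|^2\,d\theta+(\lambda'-\lambda)\int\varphi\,d\theta=-\int\nu_\lambda\varphi\,d\theta\le0 .
\]
Hence $u_{\lambda'}\le u_\lambda$ and $K_\lambda\subset K_{\lambda'}$.
\end{proof}

\end{document}
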